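\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\Mate}{\mathsf{Mate}}
\newcommand{\cE}{\mathcal{E}}
\tcbset{colback=white,colframe=black,arc=0pt,boxrule=0.6pt}

\title{Beating Greedy Matching in Sublinear Time\\ by Running Greedy Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Roghani, Rubinstein, and Saberi [SODA'23] proved that the size of a maximum matching can be estimated within a factor $\frac12+2^{-O(1/\eps)}$ in $O(n^{1+\eps})$ time. We give a short proof of all three parts of their theorem. The only outside results it uses are standard facts of probability.

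The original proof interleaves two matchings, because running one greedy matching oracle on top of another appears to take quadratic time. We show that plain nesting is fast if the second matching only augments edges from one time window of the first. A single potential function bounds the cost of the inner oracle, of the outer oracle, and of their composition.
\end{abstract}

\section{Introduction}

How well can one estimate the size $\mu$ of a maximum matching while reading only a small part of the graph? The standard approach simulates the random greedy matching locally, at a few sampled vertices \cite{NO08,YYI09,ORRR12}. Behnezhad \cite{Beh21} showed that this takes $\Ot(n)$ time, but greedy guarantees only $\mu/2$ edges. Behnezhad, Roghani, Rubinstein, and Saberi \cite{BRRS23} went beyond $1/2$ in almost the same time, using a specially designed process with a long query analysis.

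\begin{question}
Is the ordinary greedy oracle enough to beat $1/2$ in $O(n^{1+\eps})$ time?
\end{question}

We show that it is, and obtain a simpler proof of their main theorem. Here $n$ is the number of vertices, $\Delta$ is the maximum degree, and $\bar d$ is the average degree.

\begin{tcolorbox}[colback=black!8,boxrule=0pt]
\begin{theorem}[{\cite[Theorem 1.1]{BRRS23}}]\label{thm:main}
Fix $\eps\in(0,1]$. For some constant $\delta>2^{-8/\eps-12}$, each of the following estimates of $\mu$ can be computed w.h.p.:
\begin{enumerate}[label=$(\arabic*)$,itemsep=0pt,topsep=4pt]
\item a $(\frac12+\delta)$-approximation, from adjacency lists, in time $\Ot(n+\Delta^{1+\eps})$;
\item a $(\frac12+\delta,o(n))$-approximation, from adjacency lists, in time $\Ot(1+\bar d\,\Delta^{\eps})$;
\item a $(\frac12+\delta,o(n))$-approximation, from the adjacency matrix, in time $O(n^{1+\eps})$.
\end{enumerate}
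\end{theorem}
\end{tcolorbox}

\noindent Some comments on the statement:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item The graph need not be bipartite, and neither $\Delta$ nor $\bar d$ is given to the algorithm.
\item The term $1$ in (2) can be dropped when there are no isolated vertices, as \cite{BRRS23} assumes.
\item The analysis in \cite{BRRS23} takes $\delta=2^{-70/\eps}$. Neither constant is optimized.
\end{itemize}

\subsubsection*{On Earlier Proofs and Borrowed Ideas}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. Mahabadi, Roghani, and Tarnawski \cite{MRT25} gave a simpler algorithm with ratio $0.5109$. It nests two greedy oracles after sparsifying the graph explicitly, takes $\Ot(n^{3/2})$ time, and relies on the query bounds of \cite{Beh21,MRTV25}. Much better ratios are known in slightly subquadratic time \cite{BRR23,BKS23}.

Several of our ingredients are borrowed. Augmenting a random sample of a maximal matching by a second greedy matching is due to Konrad, Magniez, and Mathieu \cite{KMM12}. The random colors and the choice of one among $O(1/\eps)$ rank scales follow \cite{BRRS23}. The oracle is essentially that of \cite{Beh21}, and generating its randomness on demand goes back to \cite{ORRR12}.

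Our Lemma~\ref{lem:potential} is a weighted relative of the per-edge query bound in \cite{Beh21}. Its proof is closest to the supermartingale analysis of greedy independent sets by Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM26}, whose count of ``dangerous paths'' plays the role of our potential. Finally, Mahabadi and Tarnawski \cite{MT26} run an independent set oracle on an implicit residual graph, using the related fact that frequently tested vertices are cheap to reject.

\section{Technical Overview}

\subsection{The Cost of Nesting: Earlier Techniques}

A maximal matching of size close to $\mu/2$ has many augmenting paths of length three. A second greedy matching, between matched and free vertices, finds a constant fraction of them. The difficulty lies in simulating this locally. The outer oracle examines about $\Delta$ edges, and each examination calls an inner oracle that costs about $\Delta$, at a vertex that is not uniformly random.

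To avoid this product, \cite{BRRS23} builds both matchings in one pass. The approximation analysis must then control the interference between them. The query analysis needs a counting argument over permutations, a classification of branching query paths, and a bound on the recursion depth. The matrix model needs a further reduction.

\subsection{Our Approach: One Potential for Both Oracles}

We run the two matchings one after the other, so none of those steps is needed. Let edges arrive at random times, and let $C_t(y)$ be the cost of deciding whether $y$ is matched at time $t$. Consider
\[
\Phi_t=\sum_{x\text{ free at time }t}\ \ \sum_{y\text{ adjacent to }x}\bigl(1+C_t(y)\bigr).
\]
This is the rate at which $\sum_x C_t(x)$ grows. A short calculation shows that its expectation never increases, which bounds the cost of one oracle. The calculation allows an arbitrary price for examining each edge, so it also applies to the outer oracle.

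The key observation is that $\Phi_t$ is also the cost of letting \emph{every} free vertex query \emph{all} its neighbors. If we only augment edges matched during a window $[s,t)$, this is nearly the total price that the outer oracle faces: we lose just a factor $\Ot(t/s)$. About $1/\eps$ windows of ratio at most $\Delta^\eps$ cover the whole process, and a telescoping sum shows that a random one gives enough augmentations.

\section{Preliminaries}

\paragraph{Notation and Problem Definition:} The input $G=(V,E)$ has $n\ge2$ vertices and $m$ edges. A list query returns the $j$-th neighbor of a vertex, if there is one, so a degree can be found with $O(\log n)$ queries. A matrix query says whether two vertices are adjacent. An $(\alpha,\beta)$-approximation is a number in $[\alpha\mu-\beta,\mu]$, and we omit $\beta$ when it is zero. The notation $\Ot$ hides factors $\mathrm{poly}\log n$, constants may depend on $\eps$, and w.h.p.\ means with probability $1-1/\mathrm{poly}(n)$.

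\paragraph{The Host Graph:} To treat both models together, fix a graph $K\supseteq G$ on $V$, with $h$ edges. We assume list access to $K$, and that we can \emph{test} in $\Ot(1)$ time whether an edge of $K$ is in $G$. With adjacency lists we may take $K=G$. With the adjacency matrix we take the complete graph.

\paragraph{Greedy Matching:} Give each edge of $K$ an independent Poisson clock of rate one. The \emph{greedy process} on a subgraph $F\subseteq K$ starts with the empty matching. When the clock of $xy$ rings, it adds $xy$ if $xy\in F$ and both endpoints are free. Let $M_t$ be the matching formed strictly before time $t$, and let $U_t$ be the set of vertices it leaves free. Almost surely no two rings coincide and $M:=M_\infty$ is a maximal matching of $F$.

\paragraph{Probabilistic Tools:} We need concentration only for the final sampling step.

\begin{proposition}[Chernoff--Hoeffding]\label{prop:chernoff}
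Let $X$ be the average of $r$ independent $[0,1]$-valued variables of mean $a$. For $0<\lambda\le1$,
\[
\Pr[|X-a|>\lambda a]\le 2e^{-\lambda^2ar/3}
\qquad\text{and}\qquad
\Pr[|X-a|>\lambda]\le 2e^{-2\lambda^2r}.
\]
\end{proposition}

\section{A Two-Phase Algorithm for Beating the $\frac12$-Approximation}\label{sec:alg}

\subsection{The Algorithm}

In Sections~\ref{sec:alg} and~\ref{sec:query}, $\Delta\ge1$ may be any upper bound on the maximum degree of $G$. Set
\[
k=\lfloor1/\eps\rfloor+1,\qquad D=\Delta^{1/k}\le\Delta^\eps,\qquad T=\ln(211^kn^4),\qquad p=\frac1{21},\qquad \delta=\frac{211^{-k}}{12}.
\]
Let $t_0=0$, and let $t_i=TD^i/\Delta$ for $1\le i\le k$. Thus $t_k=T=O(\log n)$.

\begin{tcolorbox}
\textbf{Algorithm 1:} Two greedy matchings.
\begin{enumerate}[itemsep=1pt,topsep=4pt,leftmargin=18pt]
\item Draw $i\in\{0,\dots,k-1\}$ with probability proportional to $211^i$. Put $s=t_i$ and $t=t_{i+1}$.
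\item Run the greedy process on $G$, and let $W=M_t\setminus M_s$.
\item \emph{Select} each edge of $W$ with probability $p$. Color the endpoint of smaller ID of each selected edge red, and the other endpoint blue. Color each vertex of $U_t$ red or blue uniformly. All these coins are independent.
\item Let $H$ consist of the edges of $G$ that join an endpoint of a selected edge to a vertex of $U_t$ of the same color. Using a second, independent set of clocks, run the greedy process on $H$ until time $T$. Call the result $S$.
\item Call a selected edge \emph{completed} if $S$ matches both its endpoints. Obtain $\Mhat$ from $M_t$ by replacing each completed edge with the two edges of $S$ that touch it.
\end{enumerate}
\end{tcolorbox}

The new edges are disjoint and their outer endpoints lie in $U_t$. So $\Mhat$ is a matching of size $|M_t|+Y$, where $Y$ is the number of completed edges.

\subsection{The Approximation Guarantee}

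\begin{theorem}\label{thm:apx}
The expected size $\nu:=\E|\Mhat|$ satisfies $(\frac12+3\delta)\mu\le\nu\le\mu$.
\end{theorem}

The theorem follows from a bound for a single window. Here $M$ is the maximal matching that the first process would eventually produce.

\begin{lemma}\label{lem:window}
Conditioned on $i$ and the first set of clocks,
\[
\E|\Mhat|\ \ge\ \frac\mu2+\frac{|W|}{210}-|M\setminus M_t|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Only the lower bound needs proof, and we may assume $\mu\ge1$. Put $f_i=\E|M\setminus M_{t_i}|$. Given $i$, the mean of $|W|$ is $f_i-f_{i+1}$, so Lemma~\ref{lem:window} gives an expected gain over $\mu/2$ of at least $(f_i-211f_{i+1})/210$. Index $i$ has probability $210\cdot211^i/(211^k-1)$. Hence
\[
\nu-\frac\mu2\ \ge\ \sum_{i=0}^{k-1}\frac{211^if_i-211^{i+1}f_{i+1}}{211^k-1}\ =\ \frac{f_0-211^kf_k}{211^k-1}.
\]
Since $M$ is maximal, $f_0\ge\mu/2$. An edge can join $M$ only at its first ring, so $f_k\le me^{-T}$ and $211^kf_k\le n^{-2}\le\mu/4$. The gain is therefore at least $211^{-k}\mu/4=3\delta\mu$.
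\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Fix a maximum matching $M^\star$. Call $u\in V(M)$ \emph{good} if $M^\star$ matches it to a vertex $u^\star\notin V(M)$, and \emph{bad} otherwise. Let $b$ be the number of bad vertices. As $M$ is maximal, every edge of $M^\star$ has one good endpoint or two bad ones. Thus $\mu\le(2|M|-b)+b/2$, that is,
\begin{equation}\label{eq:bad}
|M|\ \ge\ \mu/2+b/4.
\end{equation}

At least $|W|-b$ edges $uv\in W$ have two good endpoints. Fix one, and note that $u^\star$ and $v^\star$ are distinct vertices of $U_t$. With probability $\frac p4(1-e^{-T})^2\ge\frac p5$, all of the following happen: $uv$ is selected, $u^\star$ gets the color of $u$, $v^\star$ gets the color of $v$, and the second clocks of $uu^\star$ and $vv^\star$ ring before $T$. In that case $S$ touches both $uu^\star$ and $vv^\star$. So either $uv$ is completed or one of $B_u,B_v$ occurs, where
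\[
B_u=\{\,uv\text{ is selected, }u^\star\text{ has the color of }u,\ u\notin V(S),\ u^\star\in V(S)\,\}
\]
and $B_v$ is defined symmetrically.

Take an outcome in $B_u$ and switch the coin of $uv$ to ``not selected.'' No edge of $H$ joins different colors, so greedy runs separately on the two color classes. The only change in the class of $u$ is that $u$ is deleted. Since $u$ was left unmatched, this alters no decision in that class, and $u^\star$ is still matched. The switch is injective and multiplies probabilities by $(1-p)/p=20$. Therefore
\[
\Pr[B_u]\ \le\ \tfrac1{20}\Pr[u^\star\in V(S)].
\]

The vertices $u^\star$ are distinct and lie in $U_t$. Each edge of $S$ uses one vertex of $U_t$ and one endpoint of a selected edge, so $\sum_u\Pr[u^\star\in V(S)]\le\E|S|\le2p|W|$. Summing over the edges $uv$ gives
\[
\E Y\ \ge\ \frac p5\,(|W|-b)-\frac{2p|W|}{20}\ =\ \frac{|W|-2b}{210}.
\]
Add $|M_t|=|M|-|M\setminus M_t|$ and apply \eqref{eq:bad}, noting that $b/4\ge2b/210$.
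\end{proof}

\section{A Local Oracle and its Complexity}\label{sec:query}

Both greedy processes are simulated by the same recursion. It does not cache its answers.

\begin{tcolorbox}
\textbf{Algorithm 2:} The oracle $\Mate_F(x,t)$.
\begin{enumerate}[itemsep=1pt,topsep=4pt,leftmargin=18pt]
\item For each ring of an edge $xy\in K$ at a time $\tau<t$, in increasing order of $\tau$:\\
\hspace*{1em} check whether $xy\in F$; if so, and if $\Mate_F(y,\tau)=\textsc{Free}$, return $(y,\tau)$.
\item Return \textsc{Free}.
\end{enumerate}
\end{tcolorbox}

One call $\Mate_G(y,t)$, together with the coins, tells us the \emph{role} of $y$ in Algorithm~1: whether it lies in $U_t$, on a selected edge, or neither, and its color if it has one. To check whether $xy\in H$ when the role of $x$ is known, we test whether $xy\in G$ and, if so, compute the role of $y$. This implements $\Mate_H$.

A \emph{trial} uses fresh randomness for Algorithm~1, draws a uniform vertex $v$, and calls $\Mate_G(v,t)$. If $v$ lies on a selected edge $uv$, it also calls $\Mate_H(u,T)$ and $\Mate_H(v,T)$. It returns
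\[
Z=\one[v\in V(M_t)]+\one[v\text{ lies on a completed edge}].
\]
Let $Q$ be the total number of tests ``is $xy\in G$?'' in the trial, counted with repetition.

\begin{theorem}\label{thm:query}
We have $\E Z=2\nu/n$. Moreover, there is an event $\cE$ of probability at least $1-n^{-3}$ such that $\E[\one_\cE\, Q]=O(hDT^2/n)$.
\end{theorem}

\subsection{Correctness of the Oracle}

\begin{claim}\label{cl:correct}
If the greedy process on $F$ matches $x$ before time $t$, then $\Mate_F(x,t)$ returns the partner of $x$ and the time of the match. Otherwise it returns \textsc{Free}.
\end{claim}

\begin{proof}
Induct on the number of rings before $t$. The process matches $x$ at the first ring of an edge $xy\in F$ whose other endpoint $y$ is free at that moment. By induction the recursive calls are correct, so the loop stops at exactly this ring if it occurs before $t$.
\end{proof}

\subsection{Query Complexity of the Oracle}

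Fix $F\subseteq K$, and suppose that checking the edge $xy\in K$ from its endpoint $x$ has a \emph{price} $c(x,y)\ge0$. Let $C_t(x)$ be the total price paid by $\Mate_F(x,t)$, including its recursive calls. For the greedy process on $F$, define
\[
R_t(x)=\sum_{y:\,xy\in K}c(x,y)+\sum_{y:\,xy\in F}C_t(y),
\qquad\qquad
\Phi_t=\sum_{x\in U_t}R_t(x).
\]
Note that $\Phi_0$ is the sum of all prices.

\begin{lemma}\label{lem:potential}
If $F$ and the prices are fixed before the clocks are drawn, then for every $t\ge0$,
\[
\E\,\Phi_t\le\Phi_0\qquad\text{and}\qquad\E\sum_{x\in V}C_t(x)\le t\,\Phi_0.
\]
\end{lemma}

\begin{proof}
Assume $h>0$. In time order, the ringing edges form a sequence of independent uniform edges of $K$. The number $J$ of rings before $t$ is independent of this sequence and has mean $ht$. The quantities in the lemma depend only on the first $J$ edges of the sequence.

Condition on the first $j$ edges. Write $U,C,R,\Phi$ for the current values, and mark the values after the next ring with a superscript $+$. If $x$ is already matched, its loop has ended and $C(x)$ does not change. If $x$ is free, a ring of $xy$ adds one iteration to its loop, of price $c(x,y)+\one[xy\in F]\,C(y)$. Hence
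\begin{equation}\label{eq:drift}
\E[C^+(x)-C(x)]=\one[x\in U]\cdot R(x)/h.
\end{equation}
Let $a(x)$ be the number of $F$-neighbors of $x$ in $U$. Since $U^+\subseteq U$ and $C^+\ge C$,
\[
\Phi^+-\Phi\ \le\ \sum_{y\in V}a(y)\bigl(C^+(y)-C(y)\bigr)\ -\sum_{x\in U\setminus U^+}R(x).
\]
By \eqref{eq:drift}, the first sum has mean $\sum_{y\in U}a(y)R(y)/h$. The second sum has the same mean, because a free vertex $x$ becomes matched with probability $a(x)/h$. So $\E\,\Phi^+\le\Phi$.

Thus the mean of $\Phi$ is at most $\Phi_0$ after any fixed number of rings. Summing \eqref{eq:drift} over $x$ then shows that each ring adds at most $\Phi_0/h$ to the mean of $\sum_xC(x)$. Averaging over $J$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
By Claim~\ref{cl:correct}, the trial computes $Z$ correctly. The sum of $Z$ over the $n$ choices of $v$ is $2|M_t|+2Y=2|\Mhat|$, so $\E Z=2\nu/n$. For the cost, fix $i$ and put $d=\Delta/D^i$, so that $td=TD$.

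\smallskip\noindent\emph{The event.} Let $\cE$ be the event that $G[U_s]$ has maximum degree at most $d$. It always holds if $i=0$. Otherwise $sd=T$. Consider the condition ``$x$ is free and has more than $d$ free neighbors.'' Once false it stays false, and while it is true, $x$ gets matched at rate more than $d$. So it holds at time $s$ with probability at most $e^{-sd}\le n^{-4}$. A union bound gives $\Pr[\cE]\ge1-n^{-3}$.

\smallskip\noindent\emph{The inner oracle.} Let $C,R,\Phi$ refer to $F=G$ with all prices equal to one. Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:inner}
\E\,\Phi_s\le2h\qquad\text{and}\qquad\E\sum_xC_t(x)\le2ht.
\end{equation}

\noindent\emph{The outer oracle.} Condition on the first clocks and the coins, which determine $H$ and whether $\cE$ holds. The oracle $\Mate_H$ is called only at colored vertices, and these all lie in $U_s$. So its tests are counted exactly by the prices
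\[
c^H(x,y)=\one[x\in U_s]\cdot\bigl(1+\one[xy\in G]\,C_t(y)\bigr),
\]
whose sum is $P=\sum_{x\in U_s}R_t(x)$. Write $C^H(x)$ for the number of tests made by $\Mate_H(x,T)$ at a colored vertex $x$. The second clocks are independent of $H$ and these prices, so by Lemma~\ref{lem:potential} the conditional mean of $\sum_xC^H(x)$ is at most $TP$.

\smallskip\noindent\emph{The composition.} Compare $P$ with $\Phi_s=\sum_{x\in U_s}R_s(x)$. A vertex $y\notin U_s$ has $C_t(y)=C_s(y)$. On $\cE$, a vertex $y\in U_s$ has at most $d$ neighbors in $U_s$. Therefore, on $\cE$,
\[
P\ \le\ \Phi_s+d\sum_yC_t(y),
\]
and \eqref{eq:inner} gives $\E[\one_\cE P]\le2h(1+TD)$. Finally, the sum of $Q$ over the $n$ choices of $v$ is at most $\sum_xC_t(x)+2\sum_xC^H(x)$. Hence
\[
n\,\E[\one_\cE\, Q]\ \le\ 2hT+4hT(1+TD)\ =\ O(hDT^2).\qedhere
\]
\end{proof}

\section{The Estimator for the Adjacency List Model}

A trial cannot afford to draw all clocks in advance. Appendix~\ref{app:clocks} proves the following.

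\begin{lemma}\label{lem:clocks}
A trial can be implemented so that, with probability $1-O(n^{-3})$, it takes $\Ot(1+Q)$ time.
\end{lemma}

A \emph{batch} runs $r$ independent trials and returns $\hat\nu=\frac n{2r}(Z_1+\dots+Z_r)$. Thus $\hat\nu/n$ is an average of $r$ independent $[0,1]$-valued variables of mean $\nu/n$.

\begin{lemma}\label{lem:batch}
Let $r=\Ot(n)$, and suppose that $\hat\nu$ lies in an interval $I$ w.h.p. Then w.h.p.\ we can compute a number in $I$ in time $\Ot(r+rhD/n)$.
\end{lemma}

\begin{proof}
With probability $1-o(1)$, the events of Theorem~\ref{thm:query} and Lemma~\ref{lem:clocks} hold in all $r$ trials. By Markov's inequality, a batch therefore ends within $\Ot(r+rhD/n)$ time with probability at least $1/2$. Interleave $\Theta(\log n)$ independent batches and report the first result. W.h.p.\ some batch ends in time, and w.h.p.\ every batch would return a number in $I$ if run to its end.
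\end{proof}

\subsection{Multiplicative Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Read all degrees in $\Ot(n)$ time to find $m$ and $\Delta$. If $m=0$, return $0$. Otherwise take $K=G$. The endpoints of a maximum matching cover all edges, so $m\le2\mu\Delta$ and $\nu\ge\mu/2\ge m/(4\Delta)$. By Proposition~\ref{prop:chernoff}, a batch of
\[
r=\Theta\bigl(\delta^{-2}\,(n\Delta/m)\log n\bigr)
\]
trials has $|\hat\nu-\nu|\le\delta\nu$ w.h.p. Then $\hat\nu/(1+\delta)$ lies in $[(1-2\delta)\nu,\nu]$, which is contained in $[(\frac12+\delta)\mu,\mu]$ by Theorem~\ref{thm:apx}. Since $\Delta\le m$, we have $r=\Ot(n)$. Lemma~\ref{lem:batch} bounds the time by $\Ot(n+\Delta D)\le\Ot(n+\Delta^{1+\eps})$.
\end{proof}

\subsection{Multiplicative-Additive Approximation}

\begin{lemma}\label{lem:additive}
Given a host graph and a degree bound $\Delta$, w.h.p.\ we can compute a $(\frac12+\delta,\frac{2n}{\log n})$-approximation of $\mu$ in time $\Ot(1+h\Delta^{1/k}/n)$.
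\end{lemma}

\begin{proof}
For $r=\lceil\log^4n\rceil$, Proposition~\ref{prop:chernoff} gives $|\hat\nu-\nu|\le n/\log n$ w.h.p. Return $\hat\nu-n/\log n$, and apply Theorem~\ref{thm:apx} and Lemma~\ref{lem:batch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\Delta$ is known, apply Lemma~\ref{lem:additive} with $K=G$, so that $h/n=\bar d/2$.

If it is not, sample $\lceil\log^3n\rceil$ vertices and let $\Delta'$ be the maximum of $1$ and their degrees. W.h.p.\ the sample contains one of the $\lceil n/\log n\rceil$ vertices of highest degree, and then at most $n/\log n$ vertices have degree above $\Delta'$. Deleting their edges gives a graph $G'$ whose maximum matching has size at least $\mu-n/\log n$. Two degree lookups test whether an edge of $G$ is in $G'$. Apply Lemma~\ref{lem:additive} to $G'$, with host graph $G$ and degree bound $\Delta'\le\max(1,\Delta)$.
\end{proof}

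\section{The Estimator for the Adjacency Matrix Model}

Lemma~\ref{lem:potential} already pays for tests of non-edges, so this model needs no reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Apply Lemma~\ref{lem:additive} with the complete host graph and degree bound $n$. Each test is one matrix query, and $h<n^2$. The time is $\Ot(n^{1+1/k})$, which is $O(n^{1+\eps})$ because $1/k<\eps$.
\end{proof}

In all three parts, $\delta=211^{-k}/12>2^{-8k-4}\ge2^{-8/\eps-12}$, as claimed.

\section{Conclusion}

Two ordinary greedy matchings, simulated by the same oracle, beat $1/2$ in $O(n^{1+\eps})$ time. The exponential loss in $\delta$ arises only in the telescoping sum of Theorem~\ref{thm:apx}, where each window pays for all edges matched after it. We do not know whether this loss can be avoided, and in particular whether the method can give an absolute constant $\delta$ in $\Ot(n)$ time.

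\appendix
\section{Implementation Details}\label{app:clocks}

\begin{proof}[Proof of Lemma~\ref{lem:clocks}]
Coins are drawn on first use and stored. Every loop iteration makes a test and starts at most two oracle calls, and a trial has at most three top-level calls. So a trial asks $O(1+Q)$ times for the next ring at a vertex. It suffices to answer each such request in $\Ot(1)$ time. We handle the two sets of clocks separately, in the same way.

For each vertex $x$ that is not isolated in $K$, cover $[0,T]$ by consecutive \emph{slots} of length $1/\deg_K(x)$. There are $O(n^2T)$ slots in all, and none is stored until it is used. The known rings at $x$ are kept in a search tree. A request at $x$ moves forward through its slots until it finds the next ring or passes the time limit.

A slot of $x$ is \emph{opened} when it is first reached. To open it, draw a $\mathrm{Poisson}(1)$ number of proposals, each consisting of a uniform time in the slot and a uniform $K$-neighbor $y$ of $x$. This puts an independent rate-one Poisson process on every edge at $x$ for the duration of the slot. Discard a proposal if its time lies in an already opened slot of $y$. Otherwise record it as a ring of $xy$ at both endpoints. Each portion of a clock is thus generated only once, by whichever endpoint reaches it first. Poisson processes are independent on disjoint regions, so the clocks have the correct distribution, even though slots are opened adaptively.

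The slots of one vertex contain independent $\mathrm{Poisson}(1)$ numbers of rings. Take a sufficiently large $L=O(\log n)$. By a union bound, with probability $1-O(n^{-3})$ no vertex has $L$ consecutive slots without a ring, and no slot draws more than $L$ proposals. Each request then handles $O(L^2)$ proposals and takes $\Ot(1)$ time.

Finally, times are only compared with each other, with slot boundaries, and with the $t_i$. Except with an arbitrarily small inverse-polynomial probability, $O(\log n)$ bits of each random time decide all these comparisons.
\end{proof}

\end{document}
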